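\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cone}{cone}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sig}{\Sigma}
\newcommand{\Gam}{\Gamma}
\title{The Sharp Picard Threshold for Toric Projectivization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every smooth complete toric variety of Picard number at most
four becomes projective after a bounded number of ordinary invariant
blow-ups, with one bound for all dimensions. Five is therefore the least
Picard number at which the cost of projectivization is unbounded, in every
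dimension $n\ge3$. The bound comes from a finiteness theorem: the
nonprojective smooth complete fans of Picard number four are the iterated
wedges of finitely many fans. We also show that every nontrivial nef line
bundle on these varieties is big. At Picard number five, we construct fans
with ray coordinates in $[-k,k]$ whose smooth projective refinements all
have at least $k^{\lfloor(n-1)/2\rfloor}$ new rays.
\end{abstract}
\maketitle

\section{Introduction}

A smooth complete toric variety becomes projective after finitely many
invariant blow-ups. None are needed at Picard number at most three
\cite{KS}. At Picard number five, Bakhtary \cite{Bak} showed that
arbitrarily many can be needed in each dimension $n\ge3$. We settle the
remaining case. At Picard number four the number of blow-ups is bounded,
even when the dimension is allowed to grow.

\subsection{Conventions and notation}
Unless stated otherwise, a fan $\Sig$ is smooth and complete, in a lattice
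$N\cong\ZZ^n$ with dual $M$. Its primitive ray generators are $v_e$,
$e\in E$, and its Picard number is $\rho=|E|-n$. A subset of $E$ is a
\emph{face} if it generates a cone of $\Sig$. Faces of sizes $n-1$ and $n-2$
are \emph{walls} and \emph{ridges}. Minimal nonfaces are \emph{primitive
collections}. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A+e$ and
$A-e$. The \emph{quotient star} of a face $\tau$ is the fan of the orbit
closure $V(\tau)$.

The \emph{wedge} $W_e\Sig$ is Ewald's canonical extension \cite{Ewald}. It
lies in $N\oplus\ZZ$, and has the two generators $(v_e,1)$ and $(0,-1)$ in
place of $v_e$. A maximal cone of $\Sig$ receives both if it contained $v_e$,
and either one otherwise. An iterated wedge may involve zero steps.

\begin{definition}[\cite{Bak}]
For an integer $\mu\ge1$, let $R_\mu(\Sig)$ be the least number of new rays
in a projective simplicial refinement whose maximal cones have multiplicity
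at most $\mu$. Let $\ell_{\min}(\Sig)$ be the least length of a sequence of
ordinary blow-ups of orbit closures ending in a projective fan.
\end{definition}

Clearly $R_\mu\le R_1\le\ell_{\min}$. Wedging preserves smoothness,
completeness, the Picard number, $R_\mu$ and $\ell_{\min}$
\cite[Lemma~4.1]{Bak}.

\subsection{Main results and context}
\begin{theorem}[Sharp threshold in every dimension]\label{thm:threshold}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an absolute constant $c_4$ such that
$R_\mu(\Sig)\le\ell_{\min}(\Sig)\le c_4$ for every $\mu\ge1$ and every smooth
complete fan $\Sig$ with $\rho\le4$, of any dimension.
\item For all integers $n\ge3$ and $k\ge2$, there is a smooth complete
$n$-dimensional fan $\Sig$ with $\rho=5$ and ray coordinates in $[-k,k]$ such
that $R_\mu(\Sig)\ge k^{\lfloor(n-1)/2\rfloor}/\mu$ for every $\mu\ge1$.
\end{enumerate}
In every dimension $n\ge3$, five is thus the least Picard number at which
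$R_\mu$ or $\ell_{\min}$ is unbounded.
\end{theorem}

Bakhtary \cite[Theorem~1.2]{Bak} constructs fans of Picard number five with
$R_\mu=\lceil\min(a,b)/\mu\rceil$ and coordinates bounded by $\max(a,b)$.
Minimality of the value five is established there for $n=3$, where Oda's
threefold is the only nonprojective example with $\rho=4$. Part~(a) proves
minimality in all dimensions. Part~(b) is a short consequence of Bakhtary's
threefold bound. It makes the cost exponential in $n$ with bounded
coordinates.

Part~(a) follows from a structural result.

\begin{theorem}[Finiteness up to wedges]\label{thm:finite}
There is a finite set $\mathcal F$ of fans, each of dimension at most eleven,
whose iterated wedges are, up to isomorphism, exactly the nonprojective
smooth complete fans of Picard number four.
\end{theorem}

The main tool is a projectivity criterion.

\begin{theorem}[Shear criterion]\label{thm:shear}
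A smooth complete fan of Picard number four is projective if it has a
nonlinear integral support function that is invariant under translation by a
nonzero lattice vector. In particular, it is projective if its variety has a
nontrivial nef line bundle that is not big.
\end{theorem}

The product of Oda's threefold with $\PP^1$ shows that this criterion fails
at Picard number five. To deduce Theorem~\ref{thm:finite}, we show that an
infinite family with $\rho=4$ forces the existence of such a support function.

The closest earlier work on Picard number four is that of Choi, Jang and
Vall\'ee \cite{CJV}. With computer assistance, they list the fans over $59$
spheres, from which all others arise by the twisted wedge construction of
Choi and Park \cite{CP1}. The list contains integer parameters and twisted
wedges introduce more, so it does not by itself bound the cost. We do not use
it. Our classification inputs are the projectivity theorem for $\rho\le3$
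\cite{KS}, Batyrev's description of $\rho=3$ \cite{Bat}, and the Miyake--Oda
list of threefolds with $\rho\le4$ \cite{Oda}. We work in the standard Gale
dual language \cite{BH}, \cite[Chapters~14--15]{CLS}. Bounding the number of
rays by reduction modulo two is an idea of Choi and Park \cite{CP2}.

The proof does not determine $\mathcal F$ or the best value of $c_4$. Oda's
threefold gives $c_4\ge1$, and we leave open whether one blow-up always
suffices.

Section~\ref{sec:gale} collects the tools. Sections~\ref{sec:shear}
and~\ref{sec:finite} prove Theorems~\ref{thm:shear} and~\ref{thm:finite}.
Section~\ref{sec:threshold} deduces Theorem~\ref{thm:threshold}.

\section{Weights, exchanges, and shears}\label{sec:gale}

\subsection{The Gale dictionary}
Let $P=\ZZ^E/M$ be the Picard group. The \emph{weight} $w_e\in P$ is the class
of the divisor of $e$. The dual of $P$ is the lattice of \emph{relations},
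the vectors $\delta\in\ZZ^E$ with $\sum_e\delta(e)v_e=0$; the pairing is
$\delta(w_e)=\delta(e)$. Dually, the linear dependences among the weights are
$\sum_em(v_e)w_e=0$ with $m\in M$. The relation lattice and the set of faces
determine $\Sig$ up to isomorphism.

A \emph{cobasis} $B$ is the complement of a maximal face. Put
$\Gam_B=\cone(w_b:b\in B)$. We use the following standard facts.
\begin{enumerate}[label=(G\arabic*)]
\item The weights of a cobasis are a basis of $P$. The dual basis consists of
the \emph{coordinates} of $B$. Every weight is primitive, and no nontrivial
nonnegative combination of weights is zero. So distinct weights are never
parallel.
\item For $e\notin B$ there is exactly one $b\in B$ such that $B-b+e$ is a
cobasis. We say that $e$, when \emph{inserted}, \emph{replaces} $b$. The
$b$-coordinate of $B$ has value $1$ at $e$, and it is the relation of the wall
$E\setminus(B+e)$. The rays outside the hyperplane of this wall are those
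occurring in the dependence among the weights of $B+e$.
\item The positive and negative supports of a nonzero real relation are not
both faces. Equivalently, no nonzero functional is nonnegative on one cobasis
and nonpositive on another.
\item The nef cone is $\bigcap_B\Gam_B$. The fan is projective exactly when
the cones $\Gam_B$ have a common interior point.
\item If $E'\subseteq E$ contains a cobasis, the quotient star of
$E\setminus E'$ has maximal faces $E'\setminus B$, for the cobases
$B\subseteq E'$. These cobases are connected by exchanges within $E'$. The
Picard group of the quotient star is $P$ modulo the weights of the elements
common to all of them.
\end{enumerate}
In this language, $W_e\Sig$ has the same Picard group and two copies of
$w_e$. Either copy may stand for $e$ in a cobasis.

\begin{lemma}[Removing repeated weights]\label{lem:unwedge}
A nonprojective fan with $\rho=4$ is an iterated wedge of a nonprojective fan
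with $\rho=4$ and distinct weights, obtained by keeping one copy of each weight.
\end{lemma}
\begin{proof}
Suppose $w_e=w_{e'}$ with $e\ne e'$. No cobasis contains both elements, so
each always replaces the other. The cobases avoiding $e'$ therefore give all
the cones $\Gam_B$. Let $\Sig'$ be the quotient star of $e'$. If it had an
ample class, we could lift that class to $P$ and add large multiples of the
common weights in (G5). This would give a point interior to every $\Gam_B$.
Thus $\Sig'$ is nonprojective, and its Picard number is four by \cite{KS}.
Now $W_e\Sig'$ and $\Sig$ have the same weights and cobases. Repeat with $\Sig'$.
\end{proof}

\subsection{Shears and centered collections}
Let $h$ be an integral support function with linear pieces $m_\sigma$ on the
maximal cones, and let $\phi=\sum_eh(v_e)w_e$ be its class.

\begin{definition}
A pair $(\phi,u)$ with $0\ne\phi\in P$ and $0\ne u\in N$ is a \emph{shear} if
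$m_\sigma(u)$ is independent of $\sigma$.
\end{definition}

This says that $h$, after subtracting a linear function, is invariant under
translation by $u$. Let $\phi^B\in\ZZ^E$ be the coordinate vector of $\phi$ in
$B$, extended by zero. If $B$ is complementary to $\sigma$, then
$\phi^B(e)=(h-m_\sigma)(v_e)$. Hence, for $\phi\ne0$ and
$u=\sum_et(e)v_e\ne0$,
\begin{equation}\label{eq:shear}
 (\phi,u)\text{ is a shear}\iff
 \textstyle\sum_et(e)\phi^B(e)\text{ is independent of }B.
\end{equation}
In particular, $(\phi,v_e)$ is a shear exactly when $\phi^B(e)=0$ for all $B$.

A primitive collection $S$ is \emph{centered} if $\sum_{x\in S}v_x=0$. Every
smooth projective fan of positive dimension has one
\cite[Proposition~3.2]{Bat}. Distinct centered collections are disjoint, since
$-v_x$ lies in the relative interior of the cone on $S-x$; compare \cite{CFH}.

\begin{lemma}\label{lem:centered}
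If $\rho=4$ and $(\phi,u)$ is a shear, there is a centered collection $S$ such
that $(\phi,v_x)$ is a shear for every $x\in S$.
\end{lemma}
\begin{proof}
Let $U\ne0$ be the subspace on which all the $m_\sigma$ agree. Subtracting
one of them, we may assume that $h$ is invariant under translation by $U$.

Let $u'\in U$ lie in the relative interior of a cone $\tau$, and let $p$ be a
general point of any maximal cone $\sigma$. For large $t$, the point $p+tu'$ is
interior to a maximal cone $\sigma'\supseteq\tau$, and invariance gives
$m_\sigma=m_{\sigma'}$. So all the $m_\sigma$ agree on $\tau$, and
$\tau\subseteq U$.

Thus $U$ supports a smooth complete subfan. Its relations annihilate $\phi$,
because $h$ vanishes on $U$. Its Picard number is therefore at most three. It
is projective by \cite{KS}, and so has a centered collection.
\end{proof}

\subsection{Facets at Picard number three}
\begin{lemma}\label{lem:three}
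The nef cone of a fan with $\rho=3$ is simplicial of dimension three. Let
$\ell$ be a relation vanishing on two elements of some cobasis. Suppose that,
for every such pair $b,b'$, the set $\{b,b',c\}$ is a cobasis exactly when
$\ell(c)>0$. Then $\ell$ is an inner facet normal of the nef cone.
\end{lemma}
\begin{proof}
Rescale $\ell$ so that it equals $1$ on its positive support $Q$. Each $Q-c$
is a face, and so is the negative support of $\ell$. By (G3), $Q$ is a
primitive collection and $\ell$ is its primitive relation.

The fan is projective. By \cite[Theorems~2.15, 5.7 and~6.6]{Bat}, the primitive
relations generate the dual of the nef cone, and there are three or five of
them. If there are three, we are done. Otherwise $E=X_0\sqcup\dots\sqcup X_4$,
and the primitive collections are $X_i\cup X_{i+1}$, $i\in\ZZ/5$. With
$s_i=\sum_{e\in X_i}v_e$, their relations $r_0,\dots,r_4$ are
\[
 s_0+s_1=s_3+\xi,\quad s_1+s_2=s_4,\quad s_2+s_3=0,\quad
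 s_3+s_4=s_1,\quad s_4+s_0=\xi .
\]
Here $\xi$ is a nonnegative combination of the generators in $X_2\cup X_3$ that
omits some $z\in X_2$. Since $r_2=r_1+r_3$ and $r_4=r_0+r_3$, the nef cone is
simplicial with facet normals $r_0,r_1,r_3$.

It remains to exclude $\ell=r_2,r_4$. A triple is a cobasis exactly when it
meets every primitive collection. The relation $r_2$ vanishes on a pair taken
from $X_4$ and $X_0$, and no element of $X_3$ completes this pair to a cobasis,
although those of $X_2$ do. Likewise $r_4$ vanishes on $z$ and on $X_1$, and such
a pair is completed by $X_4$ but not by $X_0$.
\end{proof}

\section{The shear criterion}\label{sec:shear}

Throughout this section, $\Sig$ has Picard number four, distinct weights, and
a shear. Fix $\phi$ and $S$ as in Lemma~\ref{lem:centered}. We construct a
point interior to every $\Gam_B$.

\subsection{Mixed cobases and nodes}
Put $Z=E\setminus S$. The indicator function $f$ of $S$ is a relation; let
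$K=\ker f\subset P_\RR$. Every cobasis meets $S$. Call it \emph{mixed} if it
meets $S$ more than once. By \eqref{eq:shear},
\begin{equation}\label{eq:span}
 \phi\in\Pi_B:=\Span(w_b:b\in B\cap Z)\qquad\text{for every cobasis }B.
\end{equation}
So a mixed cobasis has one or two elements in $Z$.

For $x\in S$, let $\gamma_x\subset K$ be the intersection of the cones generated
by the weights of $\Delta$, over all triples $\Delta\subseteq Z$ such that
$\Delta+x$ is a cobasis. If we wedge once at each element of $Z$, the quotient
star of $S-x$ has Picard group $P/\ZZ w_x$ and nef cone $\gamma_x$. Hence
Lemma~\ref{lem:three} applies to these triples and to $\gamma_x$.

A mixed cobasis $B=\{x_0,x_1,b,b'\}$ with $b,b'\in Z$ is a \emph{node} if every
mixed cobasis $B'$ containing $b$ or $b'$ has $\Pi_{B'}=\Pi_B$. We then call
$\{b,b'\}$ a \emph{node pair}. If $\ell$ is the $x_1$-coordinate of $B$, then
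$f-\ell$ is its $x_0$-coordinate.

\begin{lemma}\label{lem:node}
For a node, $\ell(S)=\{0,1\}$. For $x\in S$, let $\ell_x$ be the one of $\ell$
and $f-\ell$ that vanishes at $x$. Then $\{x,b,b',e\}$ is a cobasis exactly when
$\ell_x(e)>0$, and some such $e$ lies in $Z$.
\end{lemma}
\begin{proof}
By the definition of a node, an element of $S$ can replace neither $b$ nor $b'$.
So $\ell(S)=\{0,1\}$ by (G2). After at most two exchanges, $\{x,x',b,b'\}$ is a
cobasis whenever $\ell(x)=0$ and $\ell(x')=1$.

An element $c\in Z$ with $\ell(c)\ne0$ can replace neither $b$ nor $b'$ in this
cobasis. Its $x$- and $x'$-coordinates are $-\ell(c)$ and $\ell(c)$, so the sign
of $\ell(c)$ decides which of $x,x'$ it replaces. Thus $\ell_x(e)>0$ is
sufficient, and (G3) shows that it is necessary.

Finally, the negative support of $\ell_x$ avoids $B$ and is a face. Its positive
support is then a nonface, so it is not contained in $S-x$.
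\end{proof}

The pair $\{\ell,f-\ell\}$ depends only on the plane $\Pi_B$: these are the only
functionals that vanish on $\Pi_B$ and map $S$ onto $\{0,1\}$.

\begin{proposition}\label{prop:nodes}
If every mixed cobasis is a node, then $\Sig$ is projective.
\end{proposition}
\begin{proof}
\emph{Node planes give facets.}
Take a node with pair $\{b,b'\}$ and plane $\Pi$, and let $x\in S$. Inserting an
element with weight in $\Pi$ into a node with plane $\Pi$ gives another such
node. By Lemma~\ref{lem:node} and uniqueness in (G2), it makes the same
replacement in $\{x,c,b,b'\}$, for any $c\in Z$ with $\ell_x(c)>0$.

Now let $\{x,c,d,d'\}$ be any cobasis with $c\in Z$ and $w_d,w_{d'}\in\Pi$. Then
$\ell_x(c)>0$ by (G3). By (G5), this cobasis is connected to $\{x,c,b,b'\}$ by
exchanges of the kind just described. So $\{d,d'\}$ is a node pair.
Lemmas~\ref{lem:node} and~\ref{lem:three} show that $\ell_x|_K=\pm\ell|_K$ is an
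inner facet normal of $\gamma_x$. Both signs occur as $x$ varies.

\smallskip\noindent\emph{The ample class.}
Let $\Pi_1,\dots,\Pi_r$ be the node planes, with functionals
$\ell^1,\dots,\ell^r$; we allow $r=0$. Put $L=K\cap\Pi_1\cap\dots\cap\Pi_r$.
This subspace contains $\phi$. Fix $x_*\in S$. Since $\gamma_{x_*}$ is
simplicial, its face $\gamma_{x_*}\cap L$ spans $L$. Choose $\psi$ in this face,
outside every subspace spanned by weights that does not contain $L$. Put
$\kappa=\sum_{x\in S}w_x$. We claim that $\psi+\varepsilon\kappa$ has positive
coordinates in every cobasis $B$, for small $\varepsilon>0$.

Suppose $B=\{x,b,b',e\}$ contains a node pair $\{b,b'\}$. By
Lemma~\ref{lem:node}, $\gamma_{x_*}\cap L\subseteq\cone(w_b,w_{b'})$. If $\psi$
were parallel to $w_b$, then $L=\RR w_b$, and $w_b$ would lie in a second node
plane. Inserting $b$ into a node with that plane would contradict the definition
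of a node. The same holds for $b'$. So the $b$- and $b'$-coordinates of $\psi$
are positive. The other coordinates are $\ell_x$ and $f-f(e)\ell_x$. They vanish
on $\psi$ and are positive on $\kappa$.

Otherwise $B=\Delta+x$, where $\Delta\subseteq Z$ contains no node pair. Every
other element of $S$ then replaces $x$, so the cone on $\Delta$ contains every
$\gamma_{x'}$. Suppose one of its coordinates $\eta$ vanishes at $\psi$. Then
$\eta$ vanishes on $L$, so $\eta=\sum_i\alpha_i\ell^i$ on $K$. Nonnegativity on
each simplicial cone $\gamma_{x'}$ gives both $\alpha_i\ge0$ and $\alpha_i\le0$,
which is impossible since $\eta|_K\neq0$. So these three coordinates are positive
at $\psi$. The last coordinate is $f$, which vanishes on $\psi$ and is positive
on $\kappa$.
\end{proof}

\subsection{Shearing by a weight}\label{subsec:weight}
Assume now that some mixed cobasis is not a node. By \eqref{eq:span}, a mixed
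cobasis with no weight parallel to $\phi$ is a node. We may therefore take
$\phi=w_a$ for a unique $a\in Z$. Mixed cobases avoiding $a$ are nodes, and
inserting $a$ into one of them preserves $\Pi_B$. Our assumption also implies
that the spaces $\Pi_B$ of the mixed cobases are not all equal to one plane.
Write $\bar e$ for the image of $w_e$ in $P/\ZZ w_a$.

\begin{lemma}\label{lem:stay}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a mixed cobasis avoids $a$ and has node pair $\{b,b'\}$, then $w_a$ is a
positive combination of $w_b$ and $w_{b'}$.
\item If $e$ replaces $a$ in a mixed cobasis, then no other coordinate of that
cobasis is positive at $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say $a$ replaces $b'$ in (i). Then $w_a=w_{b'}+\lambda w_b$ with $\lambda\ne0$.
Choose a mixed cobasis $B^*\ni a$ with $\Pi_{B^*}\ne\Span(w_b,w_{b'})$, and
insert $b'$ into it. By \eqref{eq:span}, $b'$ does not replace $a$. We obtain a
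cobasis $\{x,e,a,b'\}$ with $x\in S$. The functional $\ell_x$ of the original
node vanishes at $x,a,b'$, so $\ell_x(e)>0$ by (G3). By Lemma~\ref{lem:node},
$\{x,e,b,b'\}$ is a cobasis. In it $a$ replaces $b$, so $\lambda>0$.

For (ii), the new cobasis is mixed and avoids $a$, so it has a node pair
$\{b,e\}$. By (i), $\bar e$ is a negative multiple of $\bar b$.
\end{proof}

We next find an edge in the rank-three quotient that no segment between two
weights crosses. The use of such edges is in the spirit of the study of planar
virtual chambers in \cite{AS}.

\begin{lemma}[An uncrossed edge]\label{lem:edge}
There are $x,x'\in S$ and a cobasis containing $a,x,x'$ whose fourth coordinate
$\delta$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta(e)>0$, then $\{a,x,x',e\}$ is a cobasis and $\delta(e)=1$.
\item If $\delta(e)>0>\delta(e')$, then $f(e')+|\delta(e')|f(e)\le1$.
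\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case 1: there is a cobasis $\{a,x_0,x_1,x_2\}$ with all $x_i\in S$.}
Use coordinates $(t_0,t_1,t_2)$ in the basis $\bar x_0,\bar x_1,\bar x_2$. Their
sum is $f$. Nothing replaces $a$, by \eqref{eq:span}. Thus
$E-a=E_0\sqcup E_1\sqcup E_2$, where $E_i$ consists of $x_i$ and the elements
replacing it. On $E_i$ we have $t_i=1$, and the other two coordinates have sum
$0$ or $-1$. Call an element \emph{steep} if one of those two is positive.

We claim that only one $E_i$ can contain steep elements. Suppose that $e\in E_0$
and $e'\in E_1$ are steep, with $\bar e=(1,p,q)$ and $\bar e'=(p',1,q')$. If
$p,p'>0$, then $t_1-t_0$ is nonnegative on $\{a,e,x_1,x_2\}$ and nonpositive on
$\{a,x_0,e',x_2\}$, contrary to (G3). By symmetry we may therefore assume $q'>0$,
so $p'\le-q'<0$. We have
\[
 \bar e'=p'\,\bar e+(1-pp')\,\bar x_1+(q'-p'q)\,\bar x_2 .
\]
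If $p>0$, then $q\le-1$, so the second coefficient is at least $2$ and the third
is at most $0$. If $q>0$, then $p\le-1$, so the second is at most $0$ and the
third is at least $2$. In both cases $e'$ can replace no element of
$\{a,e,x_1,x_2\}$, by (G2) and Lemma~\ref{lem:stay}(ii). This proves the claim.

Relabel so that all steep elements lie in $E_0$. Take $\{x,x'\}=\{x_1,x_2\}$ and
$\delta=t_0$. Then $\delta$ is positive exactly on $E_0$, which gives (i). If
$\delta(e')<0$, then $\delta(e')=-1$ and $f(e')=0$, which gives (ii).

\smallskip\noindent
\emph{Case 2: no cobasis has three elements in $S$.}
There are two mixed cobases with $Z$-parts $\{a,b\}$ and $\{a,b'\}$ and different
planes. As in the first paragraph of the proof of Lemma~\ref{lem:node}, each
splits $S$ into two nonempty parts, and any pair with one element in each part
completes its $Z$-part to a cobasis. Any two such splittings separate a common
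pair. So there are cobases $\{a,x,x',b\}$ and $\{a,x,x',b'\}$. They have the same
fourth coordinate $\delta$. After possibly interchanging $x$ and $x'$,
$\bar b'=\bar b+j(\bar x-\bar x')$ with $j\ge1$.

Let $\beta=\delta(e)>0$, and write
\[
 \bar e=\alpha\bar x+\alpha'\bar x'+\beta\bar b
       =(\alpha-j\beta)\bar x+(\alpha'+j\beta)\bar x'+\beta\bar b' .
\]
Suppose $\{a,x,x',e\}$ is not a cobasis. By Lemma~\ref{lem:stay}(ii), $e$ replaces
$x$ or $x'$ in each of the two cobases. Since $\alpha+\alpha'=f(e)\le1$, condition
(G2) leaves only $\alpha=1=\alpha'+j\beta$, with new cobases $\{a,e,x',b\}$ and
$\{a,x,e,b'\}$. The $b$-coordinate of the first takes the values
$0,-\beta,0,1-j\beta$ on the second, contrary to (G3). This proves (i). It follows
that $f(e)=0$ whenever $\delta(e)>0$, which gives (ii).
\end{proof}

\begin{proposition}\label{prop:weight}
If some mixed cobasis is not a node, then $\Sig$ is projective.
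\end{proposition}
\begin{proof}
\emph{A common interior point modulo $w_a$.}
Take $x,x',\delta$ from Lemma~\ref{lem:edge}, and let
$I=\RR_{>0}\bar x+\RR_{>0}\bar x'$. Let $\bar\Gam_B$ be the image of $\Gam_B$
modulo $w_a$, for any cobasis $B$.

Suppose $\bar\Gam_B$ misses $I$. By polyhedral separation there is a functional
$\eta$ that is nonnegative on $\bar\Gam_B$, with $\eta(\bar x),\eta(\bar x')\le0$
not both zero. Among the elements with $\delta(e)>0$, choose one minimizing
$\eta(\bar e)$. Then $\eta-\max(\eta(\bar e),0)\,\delta$ is nonzero, nonnegative on
$B$, and nonpositive on the cobasis $\{a,x,x',e\}$. This contradicts (G3), so
$\bar\Gam_B$ meets $I$.

The planar cone $\bar\Gam_B\cap\ker\delta$ is generated by vectors $\bar e$ with
$\delta(e)=0$ and vectors $\bar e'+|\delta(e')|\bar e$ with
$\delta(e)>0>\delta(e')$. These are lattice vectors with $f\le1$, whereas every
lattice vector in $I$ has $f\ge2$. A planar cone that meets $I$ and has no
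generator in $I$ contains $I$. Hence
\begin{equation}\label{eq:edge}
 \bar x,\bar x'\in\bar\Gam_B\qquad\text{for every }B.
\end{equation}
By (G3), $B$ also contains an element with $\delta>0$. So there is $\theta\in P_\RR$
whose image is interior to every $\bar\Gam_B$: take a point near $w_x+w_{x'}$ with
$\delta(\theta)>0$.

\smallskip\noindent\emph{The class $w_a$ is nef.}
We show that $w_a\in\Gam_B$ for every $B$. This is clear if $a\in B$, and it follows
from Lemma~\ref{lem:stay}(i) if $B$ contains a node pair. Otherwise $B$ is unmixed.
Put $\Delta=B\cap Z$. Since $\Delta$ contains neither $a$ nor a node pair, both
$\Delta+x$ and $\Delta+x'$ are cobases. Apply \eqref{eq:edge} to them and evaluate
$f$. We find that both $\bar x'-\bar x$ and $\bar x-\bar x'$ lie in the cone
generated by the image of $\Delta$. So a nontrivial nonnegative combination of the
weights of $\Delta$ is a multiple of $w_a$. The multiple is positive by (G1).

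It follows that $\theta+tw_a$ is interior to every $\Gam_B$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Suppose a nonprojective fan with $\rho=4$ has a shear. By Lemma~\ref{lem:centered}
it has one of the form $(\phi,v_x)$. The condition $\phi^B(x)=0$ survives the
removal of repeated weights, so by Lemma~\ref{lem:unwedge} we may assume that the
weights are distinct. Propositions~\ref{prop:nodes} and~\ref{prop:weight} give a
contradiction.

If a nef line bundle is not big, its linear pieces $m_\sigma$ lie in a rational
affine hyperplane. They therefore agree on a nonzero lattice vector, which gives a
shear when the bundle is nontrivial.
\end{proof}

\section{Finiteness at Picard number four}\label{sec:finite}

\subsection{Large walls and threefolds}
A \emph{family} is an infinite sequence of fans with the same set $E$ and the same
faces. We pass to subsequences freely. In this way each integer under discussion is
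either constant or \emph{large}, meaning that its absolute value tends to infinity.
A wall is \emph{large} if its relation has a large coefficient.

The coefficient of $x$ in the relation of a wall $\tau+x$ is the self-intersection
of the curve $V(\tau+x)$ on the surface $V(\tau)$. If it is large, we call $\tau$ a
\emph{large ridge}. The surface is then a Hirzebruch surface blown up a bounded
number of times. It has exactly two invariant curves of large self-intersection,
and their rays are opposite. So $\tau$ comes with two large walls $\tau+x$ and
$\tau+x'$ spanning one hyperplane $H_\tau$, and with a relation
\[
 f_\tau:\qquad v_x+v_{x'}-\sum_{e\in\tau}\beta_ev_e=0 .
\]
Every large wall arises in this way.

We use the following classification \cite[Theorem~9.6]{Oda}; see also \cite{FP}. A
smooth complete toric threefold with $\rho\le4$ is obtained by invariant blow-ups
from $\PP^3$, from Oda's threefold, from a $\PP^2$-bundle over $\PP^1$, from a
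$\PP^1$-bundle over a smooth toric surface, or from a member of the family
$[7\text{-}2]$. This last family has rays $y=(1,0,0)$, $y'=(-1,2,-1)$ and
\[
 q_1,\dots,q_5=(0,1,0),\ (0,0,1),\ (0,-1,t),\ (0,0,-1),\ (0,1,-1),\qquad t\in\ZZ,
\]
and maximal cones $yq_iq_{i+1}$, $y'q_iq_{i+1}$ $(1\le i\le4)$, $yy'q_1$, $yy'q_5$.
Forgetting the last coordinate maps it to the fan of $\PP(1,1,2)$. Over each of the
three maximal cones, the isomorphism type of the fan does not depend on $t$.

\begin{lemma}[Four local types]\label{lem:types}
In a family of three-dimensional fans with $\rho\le4$, let the ray $e$ be a large
ridge, with $v_x+v_{x'}=\beta v_e$. Suppose its plane $H$ contains at most four
rays, and call the fourth one $g$ if it exists. Then one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\beta=0$.
\item $\beta=-1$, and $\{x,x'\}$ is a face.
\item $\beta\ne0$, $v_g=-v_e$, and $g$ is a large ridge with walls $\{g,x\}$,
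$\{g,x'\}$.
\item $\beta=1$ and, after possibly interchanging $x$ and $x'$, $v_g=-v_{x'}$ and
$x$ is a large ridge with walls $\{x,g\}$, $\{x,e\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most three blow-ups occur in the classification, so $\PP^3$ and Oda's threefold
yield no large walls. In the other cases there is a projection $\pi$ onto a complete
fan $Y$ of dimension one or two. The preimage of each maximal cone of $Y$ supports a
subfan of constant isomorphism type, which we call a \emph{block}. Large walls lie in
boundaries of blocks. So $H=\ker\pi$ if $\dim Y=1$. If $\dim Y=2$, then
$\ker\pi\subset H$ is the union of two opposite rays, and each large wall lies over a
ray of $Y$.

For a wall $\omega$ in $H$, let $z_\omega\in H$ be the sum of the two generators that
complete $\omega$ to maximal cones. Take $\omega=\{x,e\}$ and write
$z_\omega=\alpha v_x+\alpha'v_e$. By hypothesis $\alpha$ is large.

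Suppose $H$ is a union of cones. They form the fan of $\PP^2$ or of a Hirzebruch
surface. Unless (1) or (2) holds, $\{e,g\}$ is the only pair of opposite rays in $H$.
If $\dim Y=2$, this pair spans $\ker\pi$. Hence, in either dimension, $\omega$ and
$\omega'=\{x,g\}$ lie between the same two blocks. The difference
$z_\omega-z_{\omega'}$ then has constant coordinates in the basis $v_x,v_e$. So the
coefficient of $v_x$ in $z_{\omega'}$ is large, and (3) holds.

Suppose $H$ is not a union of cones. Then $\dim Y=2$, and exactly one half-line $r$ of
$\pi(H)$ is a ray of $Y$. The closed half-plane $\pi^{-1}(r)$ is a union of cones
containing $x,e,x'$. If it has three rays, (1) holds. Otherwise we may assume that its
rays are $g,x,e,x'$ in this order. Smoothness gives $v_g=-v_{x'}$ and $v_e=v_x+v_{x'}$.
The fan $Y$ is either that of $\PP(1,1,2)$ or smooth with at most five rays. Since $-r$
is not a ray of $Y$, the relation between $r$ and its two neighbors is constant.
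Therefore $\pi(z_\omega)=(\alpha+\alpha')\pi(v_x)$ is a constant multiple of $\pi(v_x)$.
So $\alpha'$ is large, and (4) holds.
\end{proof}

\subsection{The hyperplane of a large wall}
\begin{proposition}\label{prop:hyperplane}
In a family with $\rho=4$ and distinct weights, the hyperplane $H$ of a large wall
contains a centered collection, or contains the supports of two independent relations
with coefficients in $\{0,\pm1\}$.
\end{proposition}
\begin{proof}
The weights of the rays outside $H$ are dependent, so there are at least three of them.
Let $\tau$ be a large ridge with $H_\tau=H$. Since $|E\setminus\tau|=6$, the hyperplane
contains at most one ray $g$ outside $\tau+x+x'$. For $e\in\tau$, Lemma~\ref{lem:types}
applies to the quotient star of $\tau-e$, with $\beta=\beta_e$. This assigns a type to
$(\tau,e)$. Type~(3) forces $v_g\in\Span\tau$, and type~(4) forces $v_g\notin\Span\tau$.

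\smallskip\noindent\emph{Only types \textup{(1)} and \textup{(2)} occur for $\tau$.}
Then $f_\tau$ is the indicator function of a set $S$. Each of $S-x$, $S-x'$ and $S-e$,
for $e\in S\cap\tau$, lies in a wall. So $S$ is a centered collection.

\smallskip\noindent\emph{Type \textup{(4)} occurs for some $(\tau,e)$ with $H_\tau=H$.}
Then $\tau'=\tau-e+x$ is a large ridge with walls $\tau'+g$ and $\tau'+e$. Its remaining
ray $x'$ lies outside $\Span\tau'$. So type~(3) occurs for neither ridge, and $f_\tau$ and
$f_{\tau'}$ have coefficients in $\{0,\pm1\}$. They are independent, since only the second
involves $g$.

\smallskip\noindent\emph{Type \textup{(4)} never occurs in $H$, and type \textup{(3)}
occurs for $\tau$.}
Let $f$ be the relation supported on $\tau+g$ with $f(g)=1$. Call $i\in\tau$ \emph{good} if
$f(i)=0$, or if $f(i)=1$ and $\tau-i+g$ is a face. Elements of type~(3) are good, with
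$f=1$. If all elements are good, the support of $f$ is a centered collection.

Otherwise let $i$ be any element that is not good, and let $e$ be any element of type~(3).
Then $\tau'=\tau-e+g$ is a large ridge, and
\[
 f_{\tau'}=f_\tau+\beta_ef .
\]
Type~(3) for $(\tau',i)$ would give $f(i)=f(e)=1$ and make $\tau'-i+e=\tau-i+g$ a face. So
both $(\tau,i)$ and $(\tau',i)$ have type (1) or (2), and
$f_\tau(i),f_{\tau'}(i)\in\{0,1\}$. Hence $|\beta_e|=|f(i)|=1$. As $e$ and $i$ were
arbitrary, the independent relations $f_\tau$ and $f$ have coefficients in $\{0,\pm1\}$.
\end{proof}

\subsection{From an infinite family to a shear}
\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal F$ be the set of isomorphism classes of nonprojective fans with $\rho=4$ and
distinct weights. By Lemma~\ref{lem:unwedge}, it suffices to bound their dimension and their
number. By Theorem~\ref{thm:shear}, none of them has a shear.

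\smallskip\noindent\emph{The dimension.}
Suppose $w_e\equiv w_{e'}\pmod{2P}$ with $e\ne e'$. No cobasis contains both elements, so
$e'$ replaces $e$ in every cobasis containing $e$. By (G2) and \eqref{eq:shear},
$(w_e-w_{e'},v_e)$ is a shear. The weights are therefore distinct and nonzero modulo two.
This gives $|E|\le15$ and $n\le11$.

\smallskip\noindent\emph{Constant relations.}
If $\mathcal F$ is infinite, it contains a family $(\Sig_\nu)$ of pairwise nonisomorphic
fans. Let $\Lambda\subset\ZZ^E$ be the intersection of their relation lattices. Pass to a
subsequence that maximizes its rank. Since $\Lambda$ is saturated, further subsequences do
not change it, and every constant relation lies in it. Its rank is at most three, because
the fans are nonisomorphic.

Suppose the rank is three. Write the relation lattice of $\Sig_\nu$ as
$\Lambda\oplus\ZZ t_\nu$. Let $\phi_\nu$ be the class annihilated by $\Lambda$ with
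$t_\nu(\phi_\nu)=1$. The vector $\phi_\nu^B\in\ZZ^B$ is primitive and orthogonal to the
rank-three lattice $\Lambda|_B$, so it is independent of $\nu$ up to sign. Choose
$\nu\ne\nu'$ with $\phi_\nu^B=\phi_{\nu'}^B$ for all $B$. In $\Sig_\nu$, put
$u=\sum_et_{\nu'}(e)v_e$. This vector is nonzero, since otherwise the two relation lattices
would coincide. Also $\sum_et_{\nu'}(e)\phi_\nu^B(e)=1$ for all $B$. So $(\phi_\nu,u)$ is a
shear, a contradiction. Hence $\operatorname{rank}\Lambda\le2$.

\smallskip\noindent\emph{Two centered collections.}
In any member of the family, take $\phi\ne0$ annihilated by $\Lambda$. Its support function
bends only along large walls. If some $v_e$ lay in the hyperplanes of all large walls, then
$(\phi,v_e)$ would be a shear. So there is no such ray.

By Proposition~\ref{prop:hyperplane}, each of these hyperplanes contains a centered
collection, or else $\Lambda$ has rank two and the hyperplane contains the support of every
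relation in $\Lambda$. If there were no centered collection, or only one, the hyperplanes
would therefore share a ray. Centered collections are disjoint and their relations lie in
$\Lambda$, so there are exactly two, $S$ and $S'$. Their indicator functions $f$ and $f'$
span $\Lambda$. A wall relation has minimal support, so a constant one is $f$ or $f'$. In
each member of the family we conclude:
\begin{equation}\label{eq:dichotomy}
 \text{every wall has relation $f$ or $f'$, or its hyperplane contains $S$ or $S'$.}
\end{equation}

\smallskip\noindent\emph{The contradiction.}
Suppose there is a cobasis $\{x_0,x_1,y_0,y_1\}$ with $x_i\in S$ and $y_i\in S'$. Neither $f$
nor $f'$ is one of its coordinates. By \eqref{eq:dichotomy} and (G2), every weight lies in
one of the complementary planes $\Span(w_{x_0},w_{x_1})$ and $\Span(w_{y_0},w_{y_1})$. Then
$(w_{x_0},v_{y_0})$ is a shear. So no cobasis meets both collections twice.

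Some cobasis meets $S$ at least twice. Otherwise $(\phi,v_x)$ would be a shear for any
$0\ne\phi\in\ker f$ and $x\in S$. Write this cobasis as $T+y$, with $y\in S'$ and
$T\cap S'=\varnothing$. We claim that every $y'\in S'-y$ replaces $y$. If not, the relation of
the corresponding wall has value $0$ at $y$ and $1$ at $y'$, so it is neither $f$ nor $f'$. Its
hyperplane misses $y'$, and hence contains $S$. The replaced element lies outside that
hyperplane, so it is not in $S$. The new cobasis then meets both collections twice, which is
impossible.

Thus $T+y$ is a cobasis for all $y\in S'$, and $|T\cap S|\ge2$. Symmetrically, there is a
triple $T'$ with $|T'\cap S'|\ge2$ such that $T'+x$ is a cobasis for all $x\in S$. Apply (G5)
to $E'=T\cup T'$. The quotient star has dimension $|E'|-4\le2$ and at least four maximal cones.
So it is two-dimensional, and $T\cap T'=\varnothing$.

In this plane the images of the $v_x$, $x\in T\cap S$, have sum zero. The maximal cones $T-x$,
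for $x\in T\cap S$, therefore cover at least a closed half-plane. So do the cones $T'-y$, for
$y\in T'\cap S'$. These two subfans have no common ray, so their supports meet only at the
origin. But two closed half-planes always share a nonzero vector. This contradiction shows that
$\mathcal F$ is finite.
\end{proof}

\section{The threshold and growth at Picard number five}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\emph{The upper bound.}
Fans with $\rho\le3$ are projective, and wedging preserves $\ell_{\min}$. By
Theorem~\ref{thm:finite} we may take $c_4=\max_{\Sig\in\mathcal F}\ell_{\min}(\Sig)$. Each term
is finite; see \cite[\S2]{Bak}.

\smallskip\noindent\emph{The family.}
Put $p=\lfloor(n-1)/2\rfloor$ and $q=n-1-p$. Let $\mathbf b=(k,k^2,\dots,k^p)$ and
$\mathbf a=(k,k^2,\dots,k^q)$. Write $\mathbf 1$ for an all-ones vector and $\mathbf e_i$ for a
unit vector. In $\ZZ\oplus\ZZ^p\oplus\ZZ^q$ take the $n+5$ vectors
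\begin{align*}
 v_1&=(-1,\mathbf b,0),& v_2&=(0,-\mathbf 1,0),& v_3&=(1,-\mathbf 1,0),& v_4&=(-1,0,-\mathbf 1),\\
 v_5&=(0,0,-\mathbf 1),& v_{6,i}&=(0,\mathbf e_i,0),& v_{7,j}&=(0,0,\mathbf e_j),& v_8&=(1,0,\mathbf a).
\end{align*}
Form the maximal cones from the list
\[
 124,\ 234,\ 345,\ 456,\ 146,\ 167,\ 127,\ 237,\ 358,\ 568,\ 378,\ 678 .
\]
Use all the $v_{6,i}$ if $6$ occurs, and all but any one of them otherwise. Treat $7$ in the same
way. The resulting complex is an iterated simplicial wedge of the complex in the list.

Dividing out all copies of $6$ and $7$ except $v_{6,i}$ and $v_{7,j}$ gives the threefold fan
$\Sig(k^j,k^i)$ of \cite[\S3]{Bak}. In particular, all the maximal cones are unimodular. By
\cite[Theorem~1.1]{CP1}, unimodular data on a simplicial wedge define a complete fan if their
quotients by the two new vertices do. Induction shows that we have a smooth complete fan $\Sig$
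with $\rho=5$.

On each of $\ZZ^p$ and $\ZZ^q$, apply the unimodular map
$(y_1,y_2,y_3,\dots)\mapsto(y_1,\,y_2-ky_1,\,y_3-ky_2,\dots)$. It sends $\mathbf a$ and
$\mathbf b$ to $(k,0,\dots,0)$ and $\mathbf 1$ to $(1,1-k,\dots,1-k)$. All ray coordinates now lie
in $[-k,k]$.

\smallskip\noindent\emph{The lower bound.}
As in the proof of \cite[Lemma~4.1]{Bak}, $R_\mu$ does not increase on passing to the quotient star
of a ray. Indeed, the quotient star of a projective refinement is a projective refinement, its new
rays are images of new rays, and its multiplicities divide those upstairs. By
\cite[Theorem~3.2]{Bak}, $R_\mu(\Sig(a,b))=\lceil\min(a,b)/\mu\rceil$. Therefore
\[
 R_\mu(\Sig)\ge R_\mu\bigl(\Sig(k^q,k^p)\bigr)=\lceil k^p/\mu\rceil .\qedhere
\]
\end{proof}

\section*{Notation index}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol&Meaning&Section\\
\midrule
$w_e,\ \Gam_B$&Weight of a ray; cone of a cobasis&\ref{sec:gale}\\
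$\phi^B$&Coordinates of a class in a cobasis&\ref{sec:gale}\\
$S,\ f,\ Z$&Centered collection, its relation, its complement&\ref{sec:shear}\\
$\Pi_B,\ \gamma_x$&Span of the weights of $B\cap Z$; nef cone attached to $x\in S$&\ref{sec:shear}\\
$H_\tau,\ f_\tau$&Hyperplane and relation of a large ridge&\ref{sec:finite}\\
$\Lambda$&Lattice of constant relations of a family&\ref{sec:finite}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
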